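\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\p}{\partial}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\B}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Dj}{\dot\Delta_j}

\begin{document}

\title{\bf A short proof of the low Mach number limit for the full compressible Navier--Stokes system with large data in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

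\begin{abstract}
S.~Li recently proved that large ill-prepared data in critical Besov spaces generate global solutions of the full compressible Navier--Stokes system at small Mach number, provided the limit system has a global regular solution, and that these solutions converge to the limit. We give a short proof of the whole theorem. A slowly growing frequency weight, chosen from the data, allows the energy estimate to be closed by Gronwall's lemma. Together with the convergence rate below critical regularity, it gives global existence by a single continuity argument. Convergence in the critical norms follows at once.

\medskip
\noindent{\bf Keywords:} Heat-conducting compressible fluids, Low Mach number limit, Critical spaces, Large data, Frequency envelopes

\medskip
\noindent{\bf Mathematics Subject Classification:} 35Q30, 35B25, 76N10
\end{abstract}

\tableofcontents

\section{Introduction and main result}

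Consider a viscous, heat-conducting perfect gas in $\R^d$, $d\ge3$, with gas constant and specific heat equal to $1$. At Mach number $\ep$, its density $\rho$, velocity $u$ and temperature $\theta$ solve
\begin{equation}\label{NSF}
\left\{\begin{aligned}
&\p_t\rho+\Div(\rho u)=0,\\
&\rho(\p_tu+u\cdot\nabla u)-\cL u+\ep^{-2}\nabla(\rho\theta)=0,\\
&\rho(\p_t\theta+u\cdot\nabla\theta)-\kappa\Delta\theta+\rho\theta\Div u=\ep^2\Phi .
\end{aligned}\right.
\end{equation}
Here $\cL=\mu\Delta+(\mu+\lambda)\nabla\Div$ and $\Phi=2\mu|Du|^2+\lambda(\Div u)^2$, with $Du$ the symmetric part of $\nabla u$. The constants $\mu$, $\nu:=2\mu+\lambda$ and $\kappa$ are positive. We measure regularity in the homogeneous Besov spaces
\[
\B^s_r:=\dot B^{\frac dr+s}_{r,1}(\R^d).
\]
The parabolic scaling singles out $\B^0_2\times\B^{-1}_2\times\B^{-2}_2$ as a critical space for $(\rho-1,u,\theta-1)$. At this regularity, the local theory is due to Danchin \cite{D1} and Chikami and Danchin \cite{CD}, and the global theory for small data to Danchin \cite{D2}.

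For ill-prepared data one writes $\rho=1+\ep a$ and $\theta=1+\ep\vt$. We leave the dependence of the unknowns on $\ep$ implicit. Then $U=(a,u,\vt)$ solves
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\p_ta+\ep^{-1}\Div u=F,\\
&\p_tu-\cL u+\ep^{-1}\nabla(a+\vt)=G,\\
&\p_t\vt-\kappa\Delta\vt+\ep^{-1}\Div u=H,\\
&U|_{t=0}=(a_0,u_0,\vt_0),
\end{aligned}\right.
\end{equation}
where
\begin{equation}\label{FGH}
\begin{aligned}
F&=-\Div(au),\\
G&=-u\cdot\nabla u-\rho^{-1}(\vt-a)\nabla a-\ep\rho^{-1}a\cL u,\\
H&=-\Div(\vt u)+\ep\rho^{-1}(\Phi-\kappa a\Delta\vt).
\end{aligned}
\end{equation}
Let $\QQ=-\nabla(-\Delta)^{-1}\Div$ and $\PP=I-\QQ$, and put
\[
\tau=\frac{\vt+a}{\sqrt2},\qquad \sigma=\frac{\vt-a}{\sqrt2}.
\]
The singular terms act only on the acoustic pair $(\tau,\QQ u)$, which disperses. The formal limit of $(\sigma,\PP u)$ is the solution of
\begin{equation}\label{lim}
\left\{\begin{aligned}
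&\p_t\Theta+v\cdot\nabla\Theta-\tfrac\kappa2\Delta\Theta=0,\\
&\p_tv+\PP(v\cdot\nabla v)-\mu\Delta v=0,\qquad \Div v=0,\\
&(\Theta,v)|_{t=0}=\big((\vt_0-a_0)/\sqrt2,\ \PP u_0\big).
\end{aligned}\right.
\end{equation}

For barotropic fluids, Danchin \cite{D3} justified the limit for small critical data and for large data with additional regularity. Danchin and He \cite{DH} extended the small data result to $L^p$ spaces and to \eqref{NSF}. Large critical data were reached by Fujii \cite{F} in the barotropic case and by S.~Li \cite{Li} for \eqref{NSF}. Our purpose is to give a simpler proof of Li's theorem, which we now state. The superscripts $l$ and $h$ restrict a Besov norm to the dyadic blocks with $2^j<\beta_0/\ep$ and $2^j\ge\beta_0/\ep$ respectively, and $L^q\B$ stands for $L^q(0,\infty;\B)$.

\begin{Theorem}\label{main}
Let $2<p<\min\{d,\frac{2d}{d-2}\}$, $\delta=\frac12-\frac1p$ and $\beta_0>0$. Let
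\[
a_0\in\B^{-1}_2\cap\B^0_2,\qquad u_0\in\B^{-1}_2,\qquad \vt_0\in\B^{-2}_2\cap\B^{-1}_2,
\]
and suppose that \eqref{lim} has a solution $(\Theta,v)\in C([0,\infty);\B^{-1}_p)\cap L^1\B^1_p$. Then there are $\ep_0,C>0$, depending only on $d,p,\mu,\lambda,\kappa,\beta_0$, the data and $(\Theta,v)$, such that for $0<\ep\le\ep_0$ the problem \eqref{sys}--\eqref{FGH} has a unique global solution with $\inf_{t,x}\rho>0$ and
\begin{equation}\label{class}
\begin{gathered}
a\in C([0,\infty);\B^{-1}_2\cap\B^0_2),\qquad u\in C([0,\infty);\B^{-1}_2)\cap L^1\B^1_2,\\
\vt\in C([0,\infty);\B^{-2}_2)\cap L^1_{\rm loc}([0,\infty);\B^0_2).
\end{gathered}
\end{equation}
This solution obeys the uniform bound
\begin{equation}\label{bound}
\begin{aligned}
\ep\|a\|^h_{L^\infty\B^0_2}+\ep^{-1}\|a\|^h_{L^1\B^0_2}&+\ep^{-1}\|\vt\|^h_{L^\infty\B^{-2}_2\cap L^1\B^0_2}\\
&+\|(a,\vt)\|^l_{L^\infty\B^{-1}_2\cap L^1\B^1_2}+\|u\|_{L^\infty\B^{-1}_2\cap L^1\B^1_2}\le C
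\end{aligned}
\end{equation}
and the error estimate
\begin{equation}\label{rate}
\begin{aligned}
&\|\PP u-v\|_{L^\infty\B^{-1-\delta}_p\cap L^1\B^{1-\delta}_p}+\|\QQ u\|_{L^2\B^{-\delta}_p}+\|\tau\|^l_{L^2\B^{-\delta}_p}\\
&\quad+\|\sigma-\Theta\|^l_{L^\infty\B^{-1-\delta}_p\cap L^2\B^{-\delta}_p}
+\ep^{-\frac12-\frac1p}\|(\sigma-\Theta,\tau)\|^h_{L^\infty\B^{-2}_p\cap L^1\B^0_p}\le C\ep^\delta .
\end{aligned}
\end{equation}
Moreover, for every $2\le q<\infty$, with conjugate exponent $q'$,
\begin{equation}\label{crit}
\lim_{\ep\to0}\Big(\|\QQ u\|_{L^q\B^{-1+2/q}_p\cap L^{q'}\B^{-1+2/q'}_p}+\ep\|a\|_{L^\infty\B^0_p}+\|\PP u-v\|_{L^\infty\B^{-1}_p\cap L^1\B^1_p}\Big)=0 .
\end{equation}
\end{Theorem}

\begin{Remark}
This contains \cite[Theorem 1.1]{Li}, where $\beta_0$ is a particular constant and $q$ is restricted by $\frac1q\le\min\{\frac{1-d\delta}2,\frac{(d-1)\delta}2\}$. The first term of \eqref{rate} is printed there with $\PP u$ in place of $\PP u-v$. That is a misprint: it would force $\PP u_0=0$, and the proof in \cite{Li} concerns the difference.
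\end{Remark}

The proof in \cite{Li}, like that in \cite{F}, needs an auxiliary norm of the solution to be small. This calls for three frequency ranges, an $L^p$ theory at high frequencies, product laws for truncated norms, and four simultaneous bootstrap inequalities, restarted on each interval of a partition of time. None of these is needed here.

We start from the fact that the norm of the data, being a convergent series, remains finite when some weight $\Omega_j\to\infty$ is inserted in it. Let $E$ be the correspondingly weighted left side of \eqref{bound}, and let $V(t)$ be, roughly, the $\B^0_p$ norm of $U(t)$. We show that as long as $E\le K$, and for $\ep$ small in terms of $K$,
\[
E\le C\exp\big(C\|V\|_{L^2}^2\big),\qquad \|V\|_{L^2}\le2\|(\Theta,v)\|_{L^2\B^0_p}+C_K\,\eta(\ep),
\]
where $\eta(\ep)\to0$ and $C$ is independent of $K$. The first inequality holds because the weight makes small every term that Gronwall's lemma cannot handle. The second requires no further estimate of the nonlinearity. Indeed, \eqref{rate}, which must be proved anyway, controls the frequencies below $\ep^{-1/2}$, and the weight controls the others. One continuity argument then bounds $E$ for all time, and the same splitting gives \eqref{crit}.

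This is Danchin's scheme for more regular data \cite{D3}, with the weight in the role of the additional derivatives. Such weights are a form of Tao's frequency envelopes \cite{T}, which Guo, Yang and Zhang \cite{GYZ} applied to compressible flows. The closest use we know is by C.~Li, M.~Li, Y.~Li and M.~Yang \cite{LLLY}, who prove convergence in critical norms for rotating barotropic fluids by means of a weighted bound. They take the global solution, and the smallness of its auxiliary norms, from earlier work of Fujii and Watanabe, and use that smallness to propagate the weight. Here the weight replaces the auxiliary norms and produces the global solution itself. The linear estimates are known, and we include their proofs. They rest on an energy functional of the type used in \cite{D2}, on Haspot's effective velocity \cite{H}, and on Strichartz estimates as used in \cite{DG,D3,DH}. The unknowns $\tau,\sigma$ and the norms in \eqref{rate} come from \cite{DH,Li}.

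Section \ref{s2} collects the tools and Section \ref{s3} treats the linear system. The weighted energy is defined in Section \ref{s4}. The two inequalities above are proved in Section \ref{s5} and combined in Section \ref{s6}.

We write $A\lesssim B$ if $A\le CB$ with $C$ depending only on $d,p,\mu,\lambda,\kappa,\beta_0$, and $A\approx B$ if also $B\lesssim A$. The norm of a tuple is the sum of the norms of its entries, and $L^q_T$ means $L^q(0,T)$.

\section{Preliminaries}\label{s2}

\subsection{Function spaces}

Let $\Dj$, $j\in\mathbb Z$, be the Littlewood--Paley blocks of \cite[Chapter 2]{BCD}, with symbols supported in $\frac34 2^j\le|\xi|\le\frac83 2^j$. We write $f_j=\Dj f$ (but $a_0,u_0,\vt_0$ always denote the data) and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^d)}$. Thus $\|f\|_{\dot B^s_{r,1}}=\sum_j2^{js}\|f_j\|_r$.

An index $j$ is \emph{low} if $\ep2^j<\beta_0$ and \emph{high} otherwise. The sums of the low and of the high blocks of $f$ are $f^l$ and $f^h$, and their norms are bounded by a constant times $\|f\|^l$ and $\|f\|^h$. For $\varsigma\ge0$,
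\begin{equation}\label{shift}
\|f\|^l_{\B^{s+\varsigma}_r}\le(\beta_0/\ep)^{\varsigma}\|f\|^l_{\B^s_r},\qquad
\|f\|^h_{\B^{s-\varsigma}_r}\le(\ep/\beta_0)^{\varsigma}\|f\|^h_{\B^s_r}.
\end{equation}
We use Bernstein's inequalities freely. They give $\B^s_2\hookrightarrow\B^s_p$, block by block, and $\B^0_p\hookrightarrow L^\infty$. The projections $\PP,\QQ$ are bounded in all the Besov norms below.

The assumption on $p$ gives $\frac dp>\max\{1,\frac d2-1\}$. Hence we can fix $\gamma=\gamma(d,p)\in(0,1)$ with
\[
-\tfrac dp<s_-:=\tfrac d2-2<s_+:=\tfrac d2-1+\gamma<\tfrac dp .
\]
A positive sequence $\omega$ is \emph{admissible} if $2^{s_-}\le\omega_{j+1}/\omega_j\le2^{s_+}$ for all $j$. We then set
\[
\|f\|_\omega=\sum_j\omega_j\|f_j\|_2 .
\]

\subsection{Analytical tools}

We begin with a standard product law.

\begin{Lemma}\label{Lprod}
For $r\in\{2,p\}$ and each fixed $s$ with $|s|<d/p$,
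\begin{equation}\label{prod}
\|fg\|_{\dot B^s_{r,1}}\lesssim\|f\|_{\B^0_p}\|g\|_{\dot B^s_{r,1}},\qquad
\|f\nabla g\|_{\B^{-1-\delta}_p}\lesssim\|f\|_{\B^{-\delta}_p}\|g\|_{\B^0_p}.
\end{equation}
\end{Lemma}

\begin{proof}
Use H\"older's inequality, with Bernstein's inequality applied to $f_i$, to $g_n$ or to the product. Since $r\le p$ and $\frac1r+\frac1p\le1$, this gives
\[
\|\Dj(f_ig_n)\|_r\lesssim2^{\frac dp\min\{i,n,j\}}\|f_i\|_p\|g_n\|_r .
\]
The left side vanishes unless the two largest of $i,n,j$ are within a fixed distance. If $s_1,s_2\le d/p$ and $s_1+s_2>0$, summation in $j$ therefore gives
\[
\|f_ig_n\|_{\dot B^{s_1+s_2-d/p}_{r,1}}\lesssim2^{is_1}\|f_i\|_p\,2^{ns_2}\|g_n\|_r .
\]
Sum in $i,n$, and take $(s_1,s_2)=(\frac dp,s)$ or $(\frac dp-\delta,\frac dp-1)$.
\end{proof}

\begin{Lemma}\label{Lweight}
Uniformly over admissible $\omega$,
\[
\|fg\|_\omega\lesssim\|f\|_{\B^0_p}\|g\|_\omega,\qquad
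\sum_j\omega_j\|[u\cdot\nabla,\Dj]g\|_2\lesssim\|\nabla u\|_{\B^0_p}\|g\|_\omega .
\]
\end{Lemma}

\begin{proof}
It suffices to treat one block $g_i$, with $\omega_i\|g_i\|_2$ in place of $\|g\|_\omega$. Since $\omega_j\le\omega_i\sum_\pm2^{(j-i)s_\pm}$, Lemma \ref{Lprod} gives
\[
\|fg_i\|_\omega\le\omega_i\sum_\pm2^{-is_\pm}\|fg_i\|_{\dot B^{s_\pm}_{2,1}}\lesssim\|f\|_{\B^0_p}\,\omega_i\|g_i\|_2 .
\]
For the commutator, write $u=u'+u''$ with $u'=\sum_{n\le i-4}u_n$. The term $[u'\cdot\nabla,\Dj]g_i$ vanishes for $|j-i|>3$. Writing $\Dj$ as a convolution and applying the mean value theorem to $u'$, we bound its $L^2$ norm by $C2^{-j}\|\nabla u'\|_\infty\|\nabla g_i\|_2$, which suffices. Next, $\|u''\|_{\B^0_p}\lesssim2^{-i}\|\nabla u\|_{\B^0_p}$. So the terms $u''\cdot\nabla\Dj g_i$ and $\Dj(u''\cdot\nabla g_i)$ can be bounded separately, by H\"older's inequality and by the first estimate.
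\end{proof}

Expanding $\rho^{-1}=\sum_{n\ge0}(-\ep a)^n$, we obtain the following consequence.
\begin{equation}\label{neumann}
\parbox{0.85\textwidth}{If $\ep\|a\|_{\B^0_2}$ is below a constant depending on $d,p$, then $\rho\ge\frac12$, and multiplication by $\rho^{-1}$ has norm at most $2$ for $\B^{-2}_2$, for $\B^{-1-\delta}_p$ and for every admissible $\|\cdot\|_\omega$.}
\end{equation}

We quote three classical results. The first is the bound $\|e^{t\Delta}f_j\|_p\lesssim e^{-c4^jt}\|f_j\|_p$ of \cite[Lemma 2.4]{BCD}. If $\p_tz-c'\Delta z=f+g$ with $c'\in\{\mu,\kappa/2\}$, it yields, by Young's inequality in time,
\begin{equation}\label{heat}
4^{j/r}\|z_j\|_{L^r_TL^p}\lesssim\|z_j(0)\|_p+\|f_j\|_{L^1_TL^p}+2^{-j}\|g_j\|_{L^2_TL^p}
\end{equation}
for $r=2,\infty$, and also for $r=1$ when $g=0$.

The second is the non-endpoint Strichartz estimate for the wave equation \cite{GV}, \cite[Chapter 8]{BCD}. If $d\ge3$, $2<q_1<\infty$ and $\frac1{q_1}+\frac1{p_1}=\frac12$, then
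\begin{equation}\label{str}
\|e^{it|\nabla|}f_j\|_{L^{q_1}(\R;L^{p_1})}\le C(d,q_1)\,2^{j(d-1)/q_1}\|f_j\|_2 .
\end{equation}

The third is local well-posedness for fixed $\ep$. We need no information on the time of existence.

\begin{Lemma}[{\cite[Theorem 1.2]{CD}}]\label{Lloc}
Let $\ep>0$ and $(a_0,u_0,\vt_0)\in(\B^{-1}_2\cap\B^0_2)\times\B^{-1}_2\times\B^{-2}_2$, with $\inf(1+\ep a_0)>0$. Then on some interval $[0,T]$ the problem \eqref{sys}--\eqref{FGH} has a unique solution with $\inf\rho>0$ and the regularity \eqref{class}.
\end{Lemma}

The cited theorem is applied to $(\rho,\ep u,\ep\vt)(\ep t,x)$, with Lebesgue exponent $2$ and pressure functions $\pi_0(\rho)=\pi_1(\rho)=\rho$.\footnote{In \cite{CD} the normalization $\pi_0(1)=0$ is adopted. A constant in $\pi_0$ only adds a multiple of $\Div u$ to the energy equation. This is a linear term of size $O(T)$ in $L^1_T\B^{-2}_2$.} Its solution class also requires $\p_tu\in L^1_T\B^{-1}_2$ and $\p_t\vt\in L^1_T\B^{-2}_2$, and it omits $a\in C([0,T];\B^{-1}_2)$. All three properties follow from the equations and \eqref{prod}, since $\rho^{-1}-1\in L^\infty_T\B^0_2$ by \cite[Theorem 2.61]{BCD}.

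\section{Linear estimates}\label{s3}

In this section $U$ solves \eqref{sys} on $[0,T]$ with the regularity \eqref{class}, and $F,G,H$ are arbitrary sources whose blocks lie in $L^1_TL^2$. With $m_j=1+\ep2^j$, define the energy, dissipation and source of the $j$-th block by
\begin{align*}
X_j&=m_j\|a_j\|_2+\|u_j\|_2+m_j^{-1}\|\vt_j\|_2,\\
Y_j&=4^j\big(m_j^{-1}\|a_j\|_2+\|u_j\|_2+m_j^{-1}\|\vt_j\|_2\big),\\
S_j&=\|(F_j,G_j)\|_2+m_j^{-1}\|H_j\|_2+\ep\|\nabla F_j+(u\cdot\nabla)\nabla a_j\|_2+\ep\|\Div u\|_\infty\|\nabla a_j\|_2 .
\end{align*}
Put $A_j=X_j(0)+\int_0^TS_j\,dt$.

\begin{Lemma}\label{Llin}
For every $j\in\mathbb Z$ we have $\sup_{[0,T]}X_j+\int_0^TY_j\,dt\lesssim A_j$.
\end{Lemma}

\begin{proof}
Let $k=\ep2^j$ and $b=\ep\nabla a_j$. Recall that $-\langle\cL z,z\rangle\ge\min\{\mu,\nu\}\|\nabla z\|_2^2$.

\emph{Large $k$.} Let $k\ge1$ and $z=u_j+(\nu\ep^2)^{-1}(-\Delta)^{-1}b$. Then
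\begin{align*}
\p_tb+u\cdot\nabla b+(\nu\ep^2)^{-1}b&=\ep\big(\nabla F_j+(u\cdot\nabla)\nabla a_j\big)-\nabla\Div z,\\
\p_tz-\cL z&=G_j+(\nu\ep)^{-1}(-\Delta)^{-1}\nabla F_j-\ep^{-1}\nabla\vt_j+(\nu\ep^2)^{-1}\QQ u_j,\\
\p_t\vt_j-\kappa\Delta\vt_j&=H_j-\ep^{-1}\Div u_j .
\end{align*}
Write $N(f)=\|f\|_{L^\infty_TL^2}+4^j\|f\|_{L^1_TL^2}$ and $N_b=\|b\|_{L^\infty_TL^2}+\ep^{-2}\|b\|_{L^1_TL^2}$. The $L^2$ energy estimates for these three equations give
\begin{align*}
N_b&\lesssim A_j+N(z),\\
N(z)&\lesssim A_j+k^{-1}N(\vt_j)+k^{-2}N(u_j),\\
k^{-1}N(\vt_j)&\lesssim A_j+k^{-2}N(u_j).
\end{align*}
Also $\|u_j-z\|_2\lesssim k^{-2}\|b\|_2$, so $N(u_j)\lesssim N(z)+N_b$. Altogether,
\[
N_b+N(u_j)+k^{-1}N(\vt_j)\lesssim A_j+k^{-2}N(u_j).
\]
The last term is absorbed if $k\ge k_0$, for a large constant $k_0$. Since $m_j\approx k$, this is the claim.

\emph{Bounded $k$.} For $k\le k_0$ we have $m_j\approx1$. The singular terms of \eqref{sys} are skew-symmetric, so $e=\|a_j\|_2^2+\|u_j\|_2^2+\|\vt_j\|_2^2$ satisfies
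\[
e'+c\|\nabla(u_j,\vt_j)\|_2^2\le C\sqrt e\,S_j .
\]
Moreover,
\begin{align*}
\langle u_j,b\rangle'+\|\nabla a_j\|_2^2
&=\langle\ep\cL u_j-\nabla\vt_j,\nabla a_j\rangle+\|\Div u_j\|_2^2+\langle G_j,b\rangle+\ep\langle u_j,\nabla F_j\rangle\\
&\le\tfrac12\|\nabla a_j\|_2^2+C\|\nabla(u_j,\vt_j)\|_2^2+C\sqrt e\,S_j .
\end{align*}
For a small constant $\alpha>0$, the quantity $\tilde e=e+\alpha\langle u_j,b\rangle$ thus satisfies $\tilde e\approx e$ and $\tilde e'+c4^j\tilde e\le C\sqrt{\tilde e}\,S_j$. Integrating the resulting inequality for $\sqrt{\tilde e}$ completes the proof.
\end{proof}

\begin{Lemma}\label{Lac}
For every low $j$,
\[
2^{j(\frac dp-\delta)}\|(\tau_j,\QQ u_j)\|_{L^2_TL^p}\lesssim\ep^\delta\,2^{j(\frac d2-1)}A_j .
\]
\end{Lemma}

\begin{proof}
It is enough to bound $\psi=\tau_j+i|\nabla|^{-1}\Div u_j$, which solves
\[
\p_t\psi-\frac{i\sqrt2}{\ep}|\nabla|\psi=\frac{F_j+H_j+\kappa\Delta\vt_j}{\sqrt2}+i|\nabla|^{-1}\Div(G_j+\cL u_j).
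\]
By Lemma \ref{Llin} and $m_j\approx1$, the right side is $O(A_j)$ in $L^1_TL^2$, and $\|\psi\|_{L^1_TL^2}\lesssim4^{-j}A_j$. Take $q_1=1+\frac1{2\delta}>2$ in \eqref{str}. Rescaling time and using Duhamel's formula, we get
\[
\|\psi\|_{L^{q_1}_TL^{p_1}}\lesssim(\ep2^{j(d-1)})^{1/q_1}A_j .
\]
Since $(\frac12+\delta)/q_1=\delta$, H\"older's inequality gives
\[
\|\psi\|_{L^2_TL^p}\le\|\psi\|_{L^{q_1}_TL^{p_1}}^{\frac12+\delta}\|\psi\|_{L^1_TL^2}^{\frac12-\delta}\lesssim\ep^\delta2^{j(d\delta+\delta-1)}A_j .
\]
This is the claim, because $\frac dp+d\delta=\frac d2$.
\end{proof}

\section{The weight and the energy functional}\label{s4}

By the assumptions on the data, the sequence
\[
c_j=2^{j(\frac d2-1)}\big((1+2^j)\|\Dj a_0\|_2+\|\Dj u_0\|_2+\|\Dj\vt_0\|_2\big)
\]
is summable. Choose integers $j_1<j_2<\cdots$ with $\sum_{j\ge j_n}c_j\le2^{-n}$, and set $\Omega_j=2^{\gamma\#\{n:\,j_n\le j\}}$. Then $1\le\Omega_j\le\Omega_{j+1}\le2^\gamma\Omega_j$, and $\Omega_j\to\infty$ as $j\to\infty$. Since $\gamma<1$,
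\[
M:=1+\sum_j\Omega_jc_j<\infty .
\]

From now on $\ep\le\min\{1,\beta_0^2\}$. Let $J$ be the least integer with $2^J\ge\ep^{-1/2}$, and define
\[
\omega_j=2^{j(\frac d2-1)}\Omega_{\min\{j,J\}},\qquad \eta=\ep^{\delta/2}+\Omega_J^{-1}.
\]
Both $\omega$ and $\omega/m=(\omega_j/m_j)$ are admissible. We have $\eta\le2$, and $\eta\to0$ as $\ep\to0$. Above $J$ the weight gains a factor $\eta$:
\begin{equation}\label{above}
2^{j(\frac d2-1)}\le\omega_j\quad\text{for all }j,\qquad 2^{j(\frac d2-1)}\le\eta\,\omega_j\quad\text{for }j\ge J.
\end{equation}
Below $J$ all indices are low, and
\begin{equation}\label{below}
\sum_{j<J}2^{j(\frac dp+s)}\|f_j\|_p\le\ep^{-\delta/2}\|f\|^l_{\B^{s-\delta}_p}.
\end{equation}

For a solution on $[0,T]$ as in Lemma \ref{Lloc}, set
\begin{gather*}
X=\sum_j\omega_jX_j,\qquad Y=\sum_j\omega_jY_j,\qquad E(t)=\sup_{[0,t]}X+\int_0^tY\,dt',\\
V=\|(a,u)\|_{\B^0_p}+\|\vt\|^l_{\B^0_p}.
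\end{gather*}
For fixed $\ep$ the factor $\Omega_{\min\{j,J\}}$ is bounded, and $2^j/m_j\le\ep^{-1}$. Hence \eqref{class} shows that $X$ is continuous and $Y$ is integrable on $[0,T]$. So $E$ is finite and continuous, with $E(0)\le M$.

\begin{Proposition}\label{P}
At almost every time,
\begin{gather}
\|(a,u)\|_\omega+\ep\|\nabla a\|_\omega+\ep\|\nabla u\|_{\omega/m}\lesssim X,\qquad
\|\nabla^2u\|_\omega+\|\nabla^2\vt\|_{\omega/m}\lesssim Y,\label{p1}\\
V\lesssim\|\nabla(a,u)\|_\omega+\|\nabla\vt\|_{\omega/m}\lesssim\sqrt{XY},\label{p2}\\
\ep\|a\|_{\B^0_2}\le\eta X,\qquad\|U\|^h_{\B^{-2}_2}\lesssim\ep X,\qquad\|(U,\ep\nabla u)\|^h_{\B^0_2}\lesssim\ep\eta Y,\label{p3}\\
\|(\vt,\ep\nabla u)\|_{\B^0_p}\lesssim V+\ep\eta Y,\qquad\|U\|_{\B^0_2}\lesssim\sqrt{XY}+\ep Y.\label{p4}
\end{gather}
\end{Proposition}

\begin{proof}
The definitions give \eqref{p1}. They also give $2^j(\|(a_j,u_j)\|_2+m_j^{-1}\|\vt_j\|_2)\lesssim\sqrt{X_jY_j}$, and \eqref{p2} follows by the Cauchy--Schwarz inequality.

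For $j<J$ we have $\ep2^j\le\ep^{1/2}\le\eta$. For $j\ge J$ we use $\ep2^j\le m_j$ and \eqref{above}. In both cases $\ep2^{jd/2}\le\eta\,\omega_jm_j$, which proves the first bound in \eqref{p3}. If $j$ is high, then $j\ge J$ and $m_j\approx\ep2^j$, so
\[
2^{-j}\|U_j\|_2\lesssim\ep X_j,\qquad 2^j\|(U_j,\ep\nabla u_j)\|_2\lesssim\ep Y_j .
\]
With \eqref{above}, this gives the other two bounds. Finally, \eqref{p4} follows from \eqref{shift}, \eqref{p2} and \eqref{p3} on separating low and high indices.
\end{proof}

\section{A priori estimates}\label{s5}

In this section $U$ is a solution of \eqref{sys}--\eqref{FGH} on $[0,T]$ as in Lemma \ref{Lloc}. We assume that, for some $K\ge1$,
\begin{equation}\label{boot}
E(T)\le K,\qquad\eta K\le c_*,
\end{equation}
where $c_*>0$ is a small constant depending only on $d,p,\mu,\lambda,\kappa,\beta_0$. In particular $\int_0^TXY\,dt\le K^2$. By \eqref{p3}, statement \eqref{neumann} applies, so the factors $\rho^{-1}$ may be discarded in all the estimates below.

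\begin{Lemma}\label{Len}
Under \eqref{boot},
\begin{equation}\label{source}
\sum_j\omega_jS_j\lesssim V\sqrt{XY}+\eta XY\lesssim XY .
\end{equation}
Moreover, with a constant $C_1\ge1$ independent of $K,T,\ep$,
\begin{equation}\label{energy}
E(T)\le\sum_j\omega_j\sup_{[0,T]}X_j+\int_0^TY\,dt\le C_1M\exp\big(C_1\|V\|_{L^2_T}^2\big).
\end{equation}
\end{Lemma}

\begin{proof}
Expand the divergences in \eqref{FGH}, and note that
\[
\nabla F_j+(u\cdot\nabla)\nabla a_j=[u\cdot\nabla,\Dj]\nabla a-\Dj\Big(\sum_{i=1}^d\p_ia\,\nabla u^i+\Div u\,\nabla a+a\nabla\Div u\Big).
\]
The terms of $\sum_j\omega_jS_j$ then fall into three groups. We bound each by Lemma \ref{Lweight} and Proposition \ref{P}.

The first order terms with coefficient $a$ or $u$ satisfy
\[
\|(u\cdot\nabla a,\ a\Div u,\ u\cdot\nabla u,\ a\nabla a)\|_\omega+\|u\cdot\nabla\vt\|_{\omega/m}\lesssim V\sqrt{XY}.
\]
The second order terms satisfy
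\[
\|\ep a\nabla^2u\|_\omega+\|\ep a\Delta\vt\|_{\omega/m}\lesssim\ep\|a\|_{\B^0_p}Y\lesssim\eta XY .
\]
The remaining terms have coefficient $\vt$ or $\ep\nabla u$:
\begin{align*}
&\|(\vt\nabla a,\ \ep\nabla u\otimes\nabla a)\|_\omega+\|(\vt\Div u,\ \ep\Phi)\|_{\omega/m}\\
&\qquad+\ep\sum_j\omega_j\|[u\cdot\nabla,\Dj]\nabla a\|_2+\ep\|\Div u\|_\infty\|\nabla a\|_\omega\\
&\quad\lesssim\|(\vt,\ep\nabla u)\|_{\B^0_p}\big(\|\nabla a\|_\omega+\|\nabla u\|_{\omega/m}\big)\\
&\quad\lesssim(V+\ep\eta Y)\min\{\sqrt{XY},X/\ep\}\le V\sqrt{XY}+\eta XY .
\end{align*}
This proves \eqref{source}.

Let $\widetilde E(t)$ be the middle expression of \eqref{energy} with $t$ in place of $T$. Lemma \ref{Llin} on $[0,t]$ and \eqref{source} show that $\widetilde E(t)$ is finite. With Young's inequality they give
\[
\widetilde E(t)\le CM+C\int_0^tV^2X\,dt'+\Big(\frac14+C\eta K\Big)\int_0^tY\,dt' .
\]
For $c_*$ small the last term is at most $\frac12\widetilde E(t)$. Since $X\le\widetilde E$, Gronwall's lemma yields \eqref{energy}.
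\end{proof}

Before comparing $U$ with the limit, we record that
\begin{equation}\label{limb}
\sum_j2^{j(\frac dp-1)}\Big(\|(\Theta_j,v_j)\|_{L^\infty L^p}+4^j\|(\Theta_j,v_j)\|_{L^1L^p}\Big)<\infty .
\end{equation}
The $L^1$ part is assumed. The $L^\infty$ part follows from \eqref{heat} and Gronwall's lemma, because \eqref{prod} gives $\|v\cdot\nabla(\Theta,v)\|_{\B^{-1}_p}\lesssim\|(\Theta,v)\|_{\B^1_p}\|v\|_{\B^{-1}_p}$. By interpolation,
\[
\Lambda:=2\|(\Theta,v)\|_{L^2\B^0_p}<\infty .
\]
Below, $C_K$ denotes constants that may depend also on $K$ and on the sum \eqref{limb}, but not on $T$ or $\ep$.

\begin{Lemma}\label{Lerr}
Under \eqref{boot}, estimate \eqref{rate} holds on $(0,T)$ with a constant $C_K$, and
\begin{equation}\label{Vb}
\|V\|_{L^2_T}\le\Lambda+C_K\eta .
\end{equation}
\end{Lemma}

\begin{proof}
Put $\zeta=\sigma-\Theta$ and $w=\PP u-v$. Both vanish at $t=0$.

\emph{Step 1: high frequencies and acoustic waves.} By \eqref{shift}, \eqref{p1}--\eqref{p3} and \eqref{limb},
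\begin{equation}\label{high}
\|(\zeta,\tau)\|^h_{L^\infty_T\B^{-2}_p\cap L^1_T\B^0_p}\le C_K\ep,\qquad
\|(u,v)\|^h_{L^r_T\B^{-1-\delta+2/r}_p}\le C_K\ep^\delta\quad(r=1,2,\infty).
\end{equation}
By \eqref{source} we have $\sum_j\omega_jA_j\lesssim K^2$. Hence Minkowski's inequality and Lemma \ref{Lac} give
\begin{equation}\label{acoustic}
\|(\tau,\QQ u)\|^l_{L^2_T\B^{-\delta}_p}\le\sum_{j\ \rm low}2^{j(\frac dp-\delta)}\|(\tau_j,\QQ u_j)\|_{L^2_TL^p}\le C_K\ep^\delta .
\end{equation}
For \eqref{rate}, only the low frequencies of $\zeta$ and $w$ remain.

\emph{Step 2: the equations for $\zeta$ and $w$.} We have $\vt=(\tau+\sigma)/\sqrt2$ and $\vt-a=\sqrt2\tau-2a$. The field $\rho^{-1}a\nabla a$ is the gradient of a function of $a$, so $\PP$ annihilates it. Subtracting \eqref{lim} from the equations for $\sigma$ and $\PP u$, we find
\[
\p_t\zeta-\tfrac\kappa2\Delta\zeta=\tfrac\kappa2\Delta\tau-Q_1-R_1,\qquad\p_tw-\mu\Delta w=-\PP(Q_2+R_2),
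\]
where
\begin{align*}
Q_1&=\Div\big(\zeta^lu+\Theta(u-v)\big),\\
Q_2&=(u-v)\cdot\nabla u+v\cdot\nabla(u-v)+\sqrt2\rho^{-1}\tau^l\nabla a,\\
R_1&=\Div(\zeta^hu)-\tfrac{\ep}{\sqrt2}\rho^{-1}(\Phi-\kappa a\Delta\vt),\\
R_2&=\sqrt2\rho^{-1}\tau^h\nabla a+\ep\rho^{-1}a\cL u .
\end{align*}

By \eqref{prod} and Proposition \ref{P},
\[
\|(\Div(\zeta^hu),\ \tau^h\nabla a)\|_{\B^{-2}_2}\lesssim\|(\zeta,\tau)\|^h_{\B^0_p}\,X
\]
and
\begin{equation}\label{rem}
\begin{aligned}
\|(\Phi,\ a\Delta\vt,\ a\cL u)\|_{\B^{-2}_2}
&\lesssim\|\nabla u\|_{\B^0_p}\|u\|_{\B^{-1}_2}+\|a\|_{\B^0_p}\|U\|_{\B^0_2}\\
&\lesssim XY+\min\{\sqrt{XY},X/\ep\}(\sqrt{XY}+\ep Y)\lesssim XY .
\end{aligned}
\end{equation}
In view of \eqref{high}, it follows that $\|(R_1,R_2)\|_{L^1_T\B^{-2}_2}\le C_K\ep$. By \eqref{shift},
\begin{equation}\label{Rb}
\|(R_1,R_2)\|^l_{L^1_T\B^{-1-\delta}_p}\le C_K\ep^\delta .
\end{equation}

Now let $W=\|(\zeta,w)\|^l_{\B^{-\delta}_p}$ and $\Gamma=\|(a,u,\Theta,v)\|_{\B^0_p}$. By \eqref{p2}, $\|\Gamma\|_{L^2_T}\le C_K$. For fixed $\ep$ the function $W$ is bounded on $[0,T]$, since $W\lesssim\ep^{\delta-1}\|(\zeta,w)\|^l_{\B^{-1}_p}$. From \eqref{prod} and $u-v=w+\QQ u$,
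\[
\|(Q_1,Q_2)\|_{\B^{-1-\delta}_p}\lesssim\Gamma\Big(W+\|(\tau,\QQ u)\|^l_{\B^{-\delta}_p}+\|(u,v)\|^h_{\B^{-\delta}_p}\Big).
\]
By Step 1, the last two terms in the bracket have $L^2_T$ norm at most $C_K\ep^\delta$.

\emph{Step 3: conclusion of \eqref{rate}.} Apply \eqref{heat} to $\zeta$ with $g=\frac\kappa2\Delta\tau$, and to $w$ with $g=0$. Multiply by $2^{j(d/p-1-\delta)}$ and sum over low $j$. The contribution of $g$ is controlled by the sum in \eqref{acoustic}. Using Step 2, we get for $t\le T$
\begin{equation}\label{slow}
\|(\zeta,w)\|^l_{L^\infty_t\B^{-1-\delta}_p}+\|W\|_{L^2_t}+\|w\|^l_{L^1_t\B^{1-\delta}_p}\le C_K\ep^\delta+C\int_0^t\Gamma W\,dt'=:\phi(t).
\end{equation}
If $C\|\Gamma\|_{L^2(t_1,t_2)}\le\frac12$, then $\phi(t_2)\le\phi(t_1)+\frac12\phi(t_2)$, so $\phi$ at most doubles on $[t_1,t_2]$. At most $1+4C^2\|\Gamma\|_{L^2_T}^2$ such intervals are needed to cover $[0,T]$. Hence $\phi(T)\le C_K\ep^\delta$. Together, \eqref{high}, \eqref{acoustic} and \eqref{slow} prove \eqref{rate} on $(0,T)$.

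\emph{Step 4: proof of \eqref{Vb}.} By \eqref{above} and \eqref{p2}, the indices $j\ge J$ contribute at most $C\eta\sqrt{XY}$ to $V$. For $j<J$, we insert
\[
a=\frac{\tau-\zeta-\Theta}{\sqrt2},\qquad\vt=\frac{\tau+\zeta+\Theta}{\sqrt2},\qquad u=\QQ u+w+v
\]
and use \eqref{below}. This gives
\[
V\le2\|(\Theta,v)\|_{\B^0_p}+2\ep^{-\delta/2}\|(\tau,\QQ u,\zeta,w)\|^l_{\B^{-\delta}_p}+C\eta\sqrt{XY}.
\]
By \eqref{acoustic} and Step 3, the middle term has $L^2_T$ norm at most $C_K\ep^{\delta/2}\le C_K\eta$. This proves \eqref{Vb}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s6}

\emph{The uniform bound.} Set
\[
K=2C_1M\exp\big(C_1(\Lambda+1)^2\big),
\]
which does not depend on $\ep$. Since $\eta\to0$, we can choose $\ep_0\le\min\{1,\beta_0^2\}$ such that for all $\ep\le\ep_0$,
\[
\ep\|a_0\|_\infty\le\tfrac12,\qquad\eta K\le c_*,\qquad C_K\eta\le1,
\]
where $C_K$ is the constant of \eqref{Vb}. Fix such an $\ep$, and let $U$ be the maximal solution given by Lemma \ref{Lloc}, defined on $[0,T^*)$.

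If $T<T^*$ and $E(T)\le K$, then \eqref{Vb} gives $\|V\|_{L^2_T}\le\Lambda+1$, and \eqref{energy} gives $E(T)\le K/2$. Since $E$ is continuous and $E(0)\le M\le K/2$, it follows that $E\le K/2$ on $[0,T^*)$. Thus all the estimates of Section \ref{s5} hold for every $T<T^*$, and $\rho\ge\frac12$.

\medskip
\emph{Global existence.} Suppose that $T^*<\infty$. By \eqref{p4}, $U\in L^1_{T^*}\B^0_2$. By \eqref{source}, $F,G\in L^1_{T^*}\B^{-1}_2$. By \eqref{rem} and the bound $\|\vt u\|_{\B^{-1}_2}\lesssim\|\vt\|_{\B^0_2}X$, also $H\in L^1_{T^*}\B^{-2}_2$. The equations now give
\[
\p_t(a,u)\in L^1_{T^*}\B^{-1}_2,\qquad\p_t\vt\in L^1_{T^*}\B^{-2}_2 .
\]
So $U(t)$ has a limit in $\B^{-1}_2\times\B^{-1}_2\times\B^{-2}_2$ as $t\uparrow T^*$. By \eqref{energy}, $\sum_j2^{jd/2}\sup_{[0,T^*)}\|a_j\|_2<\infty$, so $a(t)$ converges in $\B^0_2$ as well, by dominated convergence. The limit satisfies $\rho\ge\frac12$. Lemma \ref{Lloc}, applied at time $T^*$, extends the solution, which is a contradiction.

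Hence $T^*=\infty$ and $U$ belongs to the class \eqref{class}. Uniqueness follows from Lemma \ref{Lloc}. The bound $E\le K$ implies \eqref{bound}, by \eqref{above} and because $m_j\approx1$ for low $j$ and $m_j\approx\ep2^j$ for high $j$. Letting $T\to\infty$ in Lemma \ref{Lerr} gives \eqref{rate}.

\medskip
\emph{Convergence in the critical norms.} By \eqref{p3}, $\ep\|a\|_{L^\infty\B^0_p}\lesssim\eta K\to0$. For the velocity we split at $J$ once more. We use \eqref{below} and \eqref{rate} for $j<J$, and \eqref{above} and $E\le K$ for $j\ge J$. This gives $\|\QQ u\|_{L^2\B^0_p}\le C_K\eta$ and
\[
\|\PP u-v\|_{L^\infty\B^{-1}_p\cap L^1\B^1_p}\le C_K\eta+\sum_{j\ge J}2^{j(\frac dp-1)}\big(\|v_j\|_{L^\infty L^p}+4^j\|v_j\|_{L^1L^p}\big).
\]
The last sum tends to $0$ by \eqref{limb}, since $J\to\infty$ as $\ep\to0$. Finally, $\QQ u$ is bounded in $L^\infty\B^{-1}_p$ and in $L^1\B^1_p$ by \eqref{bound}. Interpolating each of these bounds with the one in $L^2\B^0_p$, we obtain for $2\le q<\infty$
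\[
\|\QQ u\|_{L^q\B^{-1+2/q}_p\cap L^{q'}\B^{-1+2/q'}_p}\le C_K\eta^{2/q}\longrightarrow0 .
\]
This proves \eqref{crit} and completes the proof. \qed

\end{document}
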